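\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\kk}{\widetilde{KK}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\la}{\langle}
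\newcommand{\ra}{\rangle}
\newcommand{\CA}{$C^*$-algebra}

\title{Locally AH algebras with the ideal property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every unital separable locally AH algebra with no dimension growth and with the ideal property is an inductive limit of subhomogeneous algebras of dimension at most two. We also show that it is an AH algebra with no dimension growth if and only if its $K$-theory has a certain ideal-preserving splitting. The splitting exists when there are finitely many ideals and when $K_1$ is torsion free. This extends Lin's theorem on simple locally AH algebras. The bound on dimensions may be replaced by strict comparison, but the ideal property cannot be omitted.
\end{abstract}

\section{Introduction}

The early classification theorems of the Elliott program concern inductive limits, for instance simple AH algebras with no dimension growth (\cite{EGL}). Often one knows only that an algebra is locally AH, that is, that each finite subset is close to a homogeneous subalgebra. Dadarlat and Eilers (\cite{DE}) showed that this is a weaker condition, even in real rank zero. They found that the $K$-theory with torsion coefficients of an AH algebra has a splitting property which is not local. On the other hand, Lin (\cite[Theorem 1.1]{L}) proved that a unital separable \emph{simple} locally AH algebra with no dimension growth is an AH algebra with no dimension growth.

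For simple algebras this has since been absorbed into the general classification theorem (\cite{GLN}, \cite{EGLN}, \cite{TWW}, \cite{CETWW}), whose regularity hypothesis is now known to follow from strict comparison (\cite{EHS}, \cite{O}). Without simplicity, the usual setting is the ideal property: every ideal is generated by its projections. It holds for unital simple algebras and for algebras of real rank zero. The reduction and classification theorems in this setting (\cite{D2}, \cite{DG}, \cite{GJLP}, \cite{GJL}) start from a given inductive limit. Eilers (\cite{Ei1}, \cite{Ei2}) obtained positive results on splittings and on approximate homogeneity for algebras with finitely many ideals. We know of no earlier criterion for a locally AH algebra with the ideal property to be AH.

The purpose of this article is to give such a criterion. The first result needs no assumption on $K$-theory. The building blocks are described in \ref{blocks}.

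\begin{thm}\label{M1}
Let $A$ be a unital separable locally AH algebra with the ideal property. Suppose that $A$ has no dimension growth or, more generally, strict comparison. Then $A$ is an inductive limit of finite direct sums of dimension drop blocks and of homogeneous blocks over a point, $[0,1]$, $\T$ and $T_{II,n}$.
\end{thm}

By \cite{DE}, homogeneous blocks alone do not suffice. The next theorem says that a splitting of the kind found there is the only obstruction. A \emph{rank structure} (\ref{Drank}) is a map from $K_0(A)$ onto a dimension group which forgets only infinitesimals, together with an ideal-preserving extension of this map to $K_0(A;\Q/\Z)$.

\begin{thm}\label{M2}
For a unital separable \CA\ $A$ with the ideal property, the following are equivalent.

{\rm (1)} $A$ is an AH algebra with no dimension growth.

{\rm (2)} $A$ is locally AH with no dimension growth and has a rank structure.

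{\rm (3)} $A$ is locally AH and has strict comparison and a rank structure.

{\rm (4)} $A$ is an inductive limit of finite direct sums of homogeneous blocks over a point, $[0,1]$, $\T$, $T_{II,n}$, $T_{III,n}$ and finite wedges of $2$-spheres.
\end{thm}

\begin{cor}\label{M3}
Let $A$ be a unital separable locally AH algebra which has no dimension growth or has strict comparison. Then $A$ is an AH algebra with no dimension growth in each of the following cases.

{\rm (a)} $A$ has finitely many ideals.

{\rm (b)} $A$ has the ideal property and $K_1(A)$ is torsion free.

{\rm (c)} $A$ has the ideal property and $K_0(A)/\Tor K_0(A)$ is divisible.
\end{cor}

Case (a) contains Lin's theorem. Case (b) applies to algebras with the ideal property whose local spectra have dimension at most two. One would like to remove the ideal property as well, but both theorems then fail, already in dimension two (\ref{example}). We have no criterion outside the ideal property, and we do not treat the algebras of finite tracial rank which are also studied in \cite{L}.

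No classification theorem for simple algebras is used. The overall plan, which is to separate a large interval part and treat the remainder by stable uniqueness, comes from \cite{G} and \cite{GJLP}. The decomposition theorems of those papers concern homomorphisms between blocks, which are not available here. We work instead modulo a trace-kernel ideal, as in \cite{KR} and \cite{Sch}.

The article is organized as follows. Section 2 fixes conventions and states the results we quote. Section 3 introduces the class $\cL$ and rank structures. In Section 4 we prove that algebras in $\cL$ are tracially approximated by interval algebras. Section 5 contains uniqueness and existence theorems, and Section 6 reduces the dimension of the local spectra. In Section 7 we make the local approximations compatible with a rank structure. The main results are proved in Section 8. The appendix contains the example.

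\section{Preliminaries}

\begin{NN}
A \emph{map} between \CA s is a contractive completely positive linear map. It is $(G,\dt)$-multiplicative if $\|L(ab)-L(a)L(b)\|<\dt$ for $a,b\in G$. The sets $F$ and $G$ are always finite. We write $L\approx_{F,\ep}L'$ if $\|L(f)-L'(f)\|<\ep$ for $f\in F$. We write $L\sim_{F,\ep}L'$ if this holds after conjugation by a partial isometry from $L(1)$ to $L'(1)$.

Projections are taken in $M_\infty(A)$, and $np$ is the direct sum of $n$ copies of $p$. A \emph{corner} of $A$ is an algebra $pAp:=pM_\infty(A)p$. The ideal of $A$ generated by the entries of $a$ is $\la a\ra$. Tracial states $\tau\in T(A)$ are extended to matrices without normalization, and $d_\tau(a)=\lim_n\tau(a^{1/n})$.

The usual small perturbations are made without comment. Approximate projections and partial isometries are replaced by exact ones. Approximately multiplicative maps on semiprojective algebras are replaced by homomorphisms. Homomorphisms from separable nuclear algebras into sequence algebras are lifted to sequences of maps.
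\end{NN}

\begin{df}
A unital \CA\ $A$ is \emph{locally AH} if each finite subset is arbitrarily close to a subalgebra $PM_m(C(X))P$ with $X$ compact and metrizable. It has \emph{no dimension growth} if one bound on $\dim X$ serves for all finite subsets and tolerances.

We say that $A$ has \emph{strict comparison} if the following holds in every corner $D$. Whenever $a,b\in M_\infty(D)_+$ and $\inf_{\tau\in T(D)}(d_\tau(b)-d_\tau(a))>0$, we have $a\lesssim b$. Nuclear $\mathcal Z$-stable algebras have this property (\cite{Ro}).
\end{df}

\begin{df}\label{blocks}
A \emph{homogeneous block over $X$} is an algebra $PM_m(C(X))P$, where $X$ is a connected finite simplicial complex. Its rank is the rank of $P$. Put
\[
I_n=\{f\in C_0((0,1],M_n):f(1)\in\C1\}.
\]
A \emph{dimension drop block} is a matrix algebra over the unitization $\tilde I_n$. Let $T_{II,n}=S^1\cup_nD^2$ and $T_{III,n}=S^2\cup_nD^3$, with attaching maps of degree $n$. Let $\cS$ consist of these spaces and the finite wedges of $2$-spheres.

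The \emph{standard blocks} are the dimension drop blocks and the homogeneous blocks over a point, $[0,1]$, $\T$ or a space in $\cS$. Those which are not over a space in $\cS$ are semiprojective. Nonzero corners of standard blocks are standard blocks, and standard blocks have cancellation of projections. Over a complex of dimension at most three, a vector bundle of rank $m+1$ contains a copy of every bundle of rank $m$.
\end{df}

\begin{NN}\label{assoc}
Let $h:PM_m(C(X))P\to A$ be a homomorphism from a homogeneous block. Since $P$ is full, $h$ extends to a homomorphism $M_m(C(X))\to M_\infty(A)$. The restriction $\phi:C(X)\to\theta A\theta$ of this extension to $e_{11}C(X)$, where $\theta=\phi(1)$, is the \emph{associated homomorphism}. Up to conjugacy, $h$ is the restriction of $\phi\otimes\id_{M_m}$.

Approximate factorizations of $\phi$ give approximate factorizations of $h$. Indeed, suppose that $\phi$ is close to $h'\circ L$, where $L:C(X)\to B'$ is sufficiently multiplicative and $h'$ is a homomorphism. Tensor with $M_m$ and cut down by a projection near $(L\otimes\id)(P)$. This factors $h$ approximately through a corner of $B'$, whose blocks have the same associated homomorphisms as the corresponding blocks of $B'$. Approximate liftings and direct sum decompositions pass from $\phi$ to $h$ in the same way.
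\end{NN}

\begin{df}\label{model}
A \emph{model} of $A$ is a sequence $(B_k,h_k,\Lambda_k)$ with the following properties. Each $B_k=\bigoplus_lB_k^l$ is a finite direct sum of blocks, and $h_k:B_k\to A$ is a unital homomorphism. The unital maps $\Lambda_k=\bigoplus_l\Lambda_k^l:A\to B_k$ are asymptotically multiplicative, and $h_k\Lambda_k(a)\to a$ for all $a\in A$.

A unital separable locally AH algebra is nuclear and has a model with homogeneous blocks. This follows by writing $PM_m(C(X))P$ as an inductive limit of sums of blocks of dimension at most $\dim X$ and using nuclearity. In particular a bound on dimensions is kept. Corners of $A$ are locally AH with the same bound.

If $\tau_k\in T(B_k)$, every limit point of $(\tau_k\circ\Lambda_k)$ is in $T(A)$. So a strict inequality between the traces of given elements of $A$, valid on all of $T(A)$, holds for their images on all of $T(B_k)$ when $k$ is large.
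\end{df}

\begin{NN}
For a connected finite complex $X$ with base point $x_0$, let $C_0(X)$ be the functions vanishing at $x_0$, and put $\kk(X,D)=KK(C_0(X),D)$. By the UCT, the functor $\kk(X,\cdot)$ is a finite direct sum of functors $K_i(\cdot)$ and $K_i(\cdot\,;\Z/n)$. So it is defined on all \CA s and commutes with inductive limits. It also commutes with products of stable algebras (\cite[Section 2.7]{WY}). A sufficiently multiplicative map $L:C(X)\to D$ has a class $[L]\in\kk(X,D)$, which is unchanged by small perturbations. The multiplicativity required does not depend on $D$. Homomorphisms with finite dimensional range have class zero.

A \emph{list} is a finite sequence $\sigma=(x_1,\dots,x_N)$ in $X$. For a projection $q$, put $(\sigma\otimes q)(f)={\rm diag}(f(x_1)q,\dots,f(x_N)q)$. For a single point we write $\ev_x\otimes q$. A set $V\subset X$ is \emph{$(F,\ep)$-dense} if for each $x\in X$ there is $v\in V$ with $|f(x)-f(v)|<\ep$ for all $f\in F$.
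\end{NN}

We quote the following results.

\begin{thm}\label{quoted}
Let $X$ be a connected finite complex and let $D$ be a unital \CA.

{\rm (1) (\cite[Theorem A]{D1})} If $\phi,\psi:C(X)\to D$ are unital homomorphisms with the same class, then for all $F$ and $\ep$ there is a list $\sigma$ with $\phi\oplus\sigma\otimes1\sim_{F,\ep}\psi\oplus\sigma\otimes1$.

{\rm (2) (\cite{DL})} Each element of $\kk(X,D)$ is induced by an asymptotic morphism $C_0(X)\to D\otimes\cK$. Hence, for all $G$ and $\dt$, it is the class of a unital $(G,\dt)$-multiplicative map $C(X)\to M_m(D)$ for some $m$. Each element of $KK(I_n,D)$ is induced by a homomorphism $I_n\to M_m(D)$ for some $m$.

{\rm (3) (\cite{DN}, \cite[3.10 and 3.16]{EG}; see \cite[9.1]{L})} Let $X\in\cS$ and let $Y$ be a connected finite complex of dimension at most three. Each element of $KK(C_0(X),C_0(Y))$ is induced by a unital homomorphism $C(X)\to M_{12}(C(Y))$.

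{\rm (4) (\cite{Ph1}, \cite{Ph2}; see \cite[Section 7]{L})} For each $d$ there is $K(d)$ with the following property. In a homogeneous block of dimension at most $d$ and rank at least $K(d)$, every unitary in $U_0$ with pointwise determinant one has exponential length at most $6\pi$.

{\rm (5) (\cite[Theorem 3.15]{T1})} If $a,b\in M_m(C(X))_+$ and ${\rm rank}\,a(x)+9\dim X\le{\rm rank}\,b(x)$ for all $x$, then $a\lesssim b$.
\end{thm}

\section{The class $\cL$ and rank structures}

\begin{df}
We say that $A$ has \emph{property} (I) if each ideal $I$ is generated by the projections in $M_\infty(I)$. This follows from the ideal property and passes to corners. Let $\cL$ be the class of unital separable locally AH algebras with property (I) and strict comparison. It is closed under taking corners.
\end{df}

\begin{lem}\label{basic}
Let $A$ be a unital separable locally AH algebra with property {\rm (I)}.

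{\rm (1)} If $a,b\in A_+$ and $ab=a$, there is a projection $p$ with $a\in\la p\ra\subset\la b\ra$.

{\rm (2)} Finite partitions of unity by projections lift from every quotient of $A$.

{\rm (3)} For every ideal $I$, the maps $K_i(I)\to K_i(A)$ are injective, also with coefficients. The resulting maps from ideals to subgroups preserve finite sums and intersections.

{\rm (4)} $A$ has a model in which every block of $B_k$ is either a matrix algebra or a homogeneous block of rank at least $k$. A bound on dimensions is kept.
\end{lem}

\begin{proof}
(1) The ideal $\la b\ra$ is the closure of a directed union of ideals $\la p\ra$. One of these contains $(b-1/2)_+$, and hence $a$.

For (2) and (3), take a model. Given a projection $p$, let $z_k\in B_k$ be the central support of $\Lambda_k(p)$. The maps $a\mapsto h_k(z_k\Lambda_k(a))$ are asymptotically multiplicative, have range in $\la p\ra$ for large $k$, and converge to the identity on $\la p\ra$. This gives injectivity in (3) for $\la p\ra$, and so for all ideals by continuity. The Mayer--Vietoris sequence gives the rest of (3).

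Let a positive contraction $a$ lift a projection $\bar e\in A/I$. Choose $p$ with $\la p\ra\subset I$ and with $a-a^2$ close to $\la p\ra$. For large $k$, the element $h_k((1-z_k)\Lambda_k(a))$ is almost a projection and its image is close to $\bar e$. So $\bar e$ lifts. Passing to corners and using induction, we get (2).

(4) Let $B_k^{l_k}$ be blocks of a fixed rank $n$, taken along a subsequence. They give a homomorphism $\Phi:A\to\prod_\omega B_k^{l_k}$, where $\omega$ is a free ultrafilter. Evaluating each block at one point gives a representation $A\to M_n$. A projection in its kernel has rank zero in almost all $B_k^{l_k}$, so it is killed by $\Phi$. By (I), $\Phi(A)$ is finite dimensional, and so it lifts.

It follows that, given $n$, $G$ and $\ep$, for all large $k$ and each block of rank at most $n$ the set $\Lambda_k^l(G)$ is within $\ep$ of a unital finite dimensional subalgebra of $B_k^l$. Replace these blocks by those subalgebras, compose with conditional expectations, and pass to a subsequence.
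\end{proof}

\begin{prop}\label{ndg}
A unital separable locally AH algebra with no dimension growth and with property {\rm (I)} belongs to $\cL$.
\end{prop}

\begin{proof}
The hypotheses pass to corners, so it suffices to consider $a,b\in M_n(A)_+$ with $d_\tau(a)+2\eta\le d_\tau(b)$ for all $\tau\in T(A)$, where $\eta>0$. Let $f_t$ be $0$ on $[0,t/2]$, $1$ on $[t,\infty)$ and linear in between. Given $\ep>0$, compactness gives $\dt>0$ with $\tau(f_\ep(a))+\eta<\tau(f_\dt(b))$ for all $\tau$. Take a model as in \ref{basic}(4). For large $k$, the normalized rank of $(\Lambda_k(b)-\dt/2)_+$ exceeds that of $(\Lambda_k(a)-\ep)_+$ by $\eta$ at every point. By \ref{quoted}(5), $(\Lambda_k(a)-\ep)_+\lesssim(\Lambda_k(b)-\dt/2)_+$ for large $k$. Applying $h_k$, we get $(a-2\ep)_+\lesssim b$.
\end{proof}

Put $\bK(D)=K_0(D)\oplus K_0(D;\Q/\Z)$, and recall the natural exact sequence
\[
0\to K_0(D)\otimes\Q/\Z\to K_0(D;\Q/\Z)\to\Tor K_1(D)\to0.
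\]
If $B$ is a direct sum of homogeneous blocks indexed by $J$, evaluation at one point of each block gives $\rk:\bK(B)\to\Z^J\oplus(\Q/\Z)^J$.

\begin{df}\label{Drank}
A \emph{rank structure} on $A$ consists of a dimension group $H$ and homomorphisms $r:K_0(A)\to H$ and $\bar r:K_0(A;\Q/\Z)\to H\otimes\Q/\Z$ satisfying the following conditions.

(R1) $r(K_0(A)_+)=H_+$.

(R2) If $r[p]=r[p']$, then $np\lesssim(n+1)p'$ for all $n$.

(R3) The map $\bar r$ extends $r\otimes\id$. For each projection $p$, it sends the image of $K_0(pAp;\Q/\Z)$ into $H_p\otimes\Q/\Z$, where $H_p$ is the order ideal generated by $r[p]$.

\noindent
Note that $H_p\otimes\Q/\Z$ is a subgroup of $H\otimes\Q/\Z$, because $H/H_p$ is torsion free. We write $R=r\oplus\bar r$, a homomorphism on $\bK(A)$.
\end{df}

\begin{prop}\label{necessary}
A unital AH algebra with strict comparison has a rank structure.
\end{prop}

\begin{proof}
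Write $A=\lim B_k$, where $B_k$ is a direct sum of homogeneous blocks indexed by $J_k$ (\cite{Bl}). A connecting map followed by a point evaluation is a direct sum of point evaluations. So the maps $\rk$ intertwine the connecting maps with matrices of nonnegative integers. Let $H=\lim\Z^{J_k}$ and $R=\lim\rk$. Conditions (R1) and (R3) hold at each stage. If $r[p]=r[p']$, then $p$ and $p'$ have the same ranks at some stage. So they generate the same ideal and have the same traces, and strict comparison in $pAp$ gives (R2).
\end{proof}

\begin{lem}\label{Lrank}
Let $A\in\cL$ have a rank structure and let $D=pAp$.

{\rm (1)} $r(K_0(D))=H_p$. If $r[p']\in H_p$, then $\la p'\ra\subset\la p\ra$.

{\rm (2)} Every trace of $D$ vanishes on $K_0(D)\cap\ker r$. Every finite dimensional representation of $D$ annihilates $K_0(D;\Q/\Z)\cap\ker\bar r$.

{\rm (3)} If $s\in K_0(\la e_1\oplus\dots\oplus e_t\ra)\cap\ker r$, then $s=\sum s_i$ with $s_i\in K_0(\la e_i\ra)\cap\ker r$.
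\end{lem}

\begin{proof}
(1) Let $0\le x\le nr[p]$. By (R1), $x=r[p']$ and $nr[p]-x=r[p'']$ for some projections $p',p''$. For any such choice, (R2) gives $p'\oplus p''\lesssim2np$. Both statements follow.

(2) The first statement follows from (R2). Let $\varpi$ be a finite dimensional irreducible representation. By the first statement, $\varpi_*=w\circ r$ on $K_0(D)$ for a nonzero homomorphism $w:H_p\to\Z$. Compare $\varpi_*$ and $(w\otimes\id)\circ\bar r$ on $K_0(D;\Q/\Z)$. They agree on $K_0(D)\otimes\Q/\Z$. Both vanish on $K_0(\ker\varpi;\Q/\Z)$, by (I), (R3) and (1). These two subgroups generate $K_0(D;\Q/\Z)$, since $\varpi_*$ maps the first onto $\Q/\Z$. So the two maps are equal.

(3) By induction we may take $t=2$. By \ref{basic}(3), $s=x_1+x_2$ with $x_i\in K_0(\la e_i\ra)$. Then $r(x_1)=-r(x_2)$ lies in the order ideal $H_{e_1}\cap H_{e_2}$. By (R1) and (1), $r(x_1)=r(y)$ for some $y\in K_0(\la e_1\ra\cap\la e_2\ra)$. Take $s_1=x_1-y$ and $s_2=x_2+y$.
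\end{proof}

\section{Tracial approximation by interval algebras}

An \emph{interval algebra} is a finite direct sum of matrix algebras over $\C$ or $C([0,1])$. This section is devoted to the following theorem.

\begin{thm}\label{TAI}
Let $A\in\cL$, let $G\subset A$ and let $\ep>0$. There are a projection $q\in A$, an interval algebra $E$, a unital homomorphism $\iota:E\to(1-q)A(1-q)$ and a unital $(G,\ep)$-multiplicative map $\Gamma:A\to E$ such that
\[
\|a-qaq-\iota\Gamma(a)\|<\ep\quad(a\in G),\qquad\tau(q)<\ep\quad(\tau\in T(A)).
\]
\end{thm}

\begin{NN}\label{setting}
Take a model as in \ref{basic}(4). Suppose that, along a subsequence, we are given blocks $B_k^{l_k}$ of ranks $n_k\to\infty$ whose units have nonzero images $z_k\in A$. Put $D_k=z_kAz_k$ and $\fD=\prod_\omega D_k$. The maps $h_k\Lambda_k^{l_k}$ induce a unital homomorphism $\Phi:A\to\fD$. Let $T$ be the set of limit traces on $\fD$, and put
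\[
J=\{x\in\fD:\tau(x^*x)=0\text{ for all }\tau\in T\},\qquad M=\fD/J.
\]
For a projection $p$ over $A$, the number $\tau(\Phi(p))$ does not depend on $\tau\in T$. Indeed, it is the limit of the normalized ranks of $\Lambda_k^{l_k}(p)$.

We use two standard facts (\cite[Sections 3 and 4]{KR}). First, a system of inequalities between traces of $*$-polynomials in contractions of $M$ can be solved exactly if it can be solved approximately, uniformly on $T$. We call this \emph{reindexing}. It covers equations in $M$, since $x=0$ means $\tau(x^*x)\le0$ for all $\tau\in T$. Second, for a separable subalgebra $C\subset\fD$, there is a positive contraction in $J\cap C'$ which acts as a unit on $J\cap C$.
\end{NN}

The construction of $c$ in the next proof is the familiar approximate realization of ranks by diagonal elements (compare \cite{T2}).

\begin{lem}\label{ultra}
{\rm (1)} Let $a,b\in M_n(\fD)$ be positive contractions with $\inf_{\tau\in T}(\tau(b)-\tau(a))>0$. There is a contraction $y$ with $yy^*\in\Her(b)$ and $y^*y=f(a)$, where $f$ is continuous, $f(0)=0$ and $f(1)=1$.

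{\rm (2)} For $0<\eta<1$ there is a projection $p_\eta\in\fD$ with $\tau(p_\eta)=\eta$ for all $\tau\in T$.

{\rm (3)} If $b,b'\in M$ are positive contractions with $b'b=b$, there is a projection $e\in M$ with $b'e=e$ and $\tau(e)=\tau(b)$ for all $\tau\in T$.
\end{lem}

\begin{proof}
(1) Lift $a$ and $b$ to positive contractions $a_k$ and $b_k$. For small $\dt$, strict comparison gives $(a_k-1+\dt)_+\lesssim(b_k-\dt)_+$ for almost all $k$. So there is $y_k$ with $y_k^*y_k=(2/\dt)(a_k-1+\dt/2)_+$ and $y_ky_k^*\in\Her((b_k-\dt)_+)$. Take $y=(y_k)$.

(2) Let $\theta_k$ be the image of a trivial rank one projection over $B_k^{l_k}$. Every trace of $D_k$ takes the value $1/n_k$ on $\theta_k$. By strict comparison $\lfloor\eta n_k\rfloor\theta_k\lesssim z_k$, and this gives $p_\eta$.

(3) Lift $b$ to positive contractions $b_k\in D_k$. By \ref{model}, applied to $\theta_k$, all late terms of a model of $D_k$ have blocks of rank at least $n_k/2$. Approximate $b_k$ within $1/k$ by the image of a positive contraction $\tilde b$ in such a term. On a block of rank $N$ over $Y$, put $t(y)={\rm Tr}\,\tilde b(y)$ and
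\[
\tilde c={\rm diag}\big(\min\{1,(t-i+1)_+\}\big)_{i=1}^N\in M_N(C(Y)).
\]
Then ${\rm Tr}\,\tilde c=t$ and ${\rm Tr}(\tilde c-\tilde c^2)\le1/4$. By strict comparison, the image of the sum of these elements can be placed in $M_2(D_k)$. We obtain a positive contraction $c\in M_2(\fD)$ with $c-c^2\in M_2(J)$ and $\tau(c)=\tau(b)$ for all $\tau\in T$.

Apply (1) to $c$ and $(b_k)\oplus p_\eta$. Modulo $J$ we get a projection $(e_{ij})\in\Her(b\oplus p_\eta)$ with trace $\tau(b)$. Then $b'e_{11}=e_{11}$ and $\tau(e_{22})\le\eta$. Also $\tau(e_{11}-e_{11}^2)=\tau(e_{21}e_{12})\le\eta$. Let $\eta\to0$ and reindex.
\end{proof}

Give $\R^d$ the supremum norm. Let $a=(a_1,\dots,a_d)$ be commuting self-adjoint elements, and let $e$ be a projection commuting with them. We say that $e$ is \emph{supported within $\ep$ of $v\in\R^d$} if $g(a)e=0$ for $g(x)=(|x-v|-\ep)_+$. The next proof exhausts the unit by a geometric series, as in \cite{W}. See \cite{V} for a related use of projections in tracial ultrapowers.

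\begin{lem}\label{FN}
Let $a=(a_1,\dots,a_d)$ be commuting self-adjoint elements of $M$, and let $\ep>0$. There are a finite set $V\subset\R^d$ and projections $e_v\in M$, $v\in V$, commuting with $a$ and with sum $1$, such that $e_v$ is supported within $\ep$ of $v$.
\end{lem}

\begin{proof}
Choose $V$ so that each point of the joint spectrum is within $\ep/4$ of $V$. We claim that under any projection $p$ commuting with $a$ there are orthogonal projections $e_v$, commuting with $a$ and supported as required, with
\[
\textstyle\sum_v\tau(e_v)\ge5^{-d}\tau(p)\qquad(\tau\in T).
\]
Applying the claim $n$ times, each time to the complement, leaves a projection of trace at most $(1-5^{-d})^n$. Reindexing then proves the lemma.

To prove the claim, let $0<\dt<\ep/8$. Let $(g_w)_{w\in\dt\Z^d}$ be a partition of unity with $g_w$ supported within $\dt$ of $w$. Choose $0\le g_w'\le1$ supported within $4\dt/3$ of $w$ with $g_w'g_w=g_w$. Call $w$ and $w'$ neighbours if $|w-w'|\le2\dt$. Each $w$ has $5^d$ neighbours, including itself. Keep the finitely many $w$ with $g_w(a)\ne0$, and order them. By \ref{ultra}(3) there are projections $p_w\le p$ with $g_w'(a)p_w=p_w$ and $\tau(p_w)=\tau(g_w(a)p)$. Thus $p_wp_{w'}=0$ unless $w$ and $w'$ are neighbours.

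We construct orthogonal projections $p_w'\le p_w$ such that
\begin{equation}\label{count}
\tau(p_w)\le\sum\{\tau(p_{w'}'):w'\le w,\ w'\text{ a neighbour of }w\}\qquad(\tau\in T).
\end{equation}
Suppose that this is done for $w'<w$. Put $s=\sum_{w'<w}p_{w'}'$ and $x=p_wsp_w$. Then $d_\tau(x)$ is at most the sum of $\tau(p'_{w'})$ over the earlier neighbours. Choose functions $0\le f,f'\le1$ supported in $[0,\eta]$ with $f(0)=1$ and $f'f=f$. Apply \ref{ultra}(3) to $f(x)p_w$ and $f'(x)p_w$. We get a projection $p'\le p_w$ with $\|p'sp'\|\le\eta$ and $\tau(p')\ge\tau(p_w)-d_\tau(x)$. Letting $\eta\to0$ and reindexing gives $p_w'$.

Summing (\ref{count}) gives $\tau(p)\le5^d\sum_w\tau(p_w')$. Assign each $w$ to a point $v\in V$ within $\ep/2$ of it, and let $e_v$ be the sum of the $p_w'$ assigned to $v$. The support condition holds. By orthogonality, $\sum_{w\mapsto v}(a_i-w_i)p_w'$ has $2$-norm at most $2\dt$ for each $\tau$. So $\|[a_i,e_v]\|_{2,\tau}\le4\dt$. Let $\dt\to0$ and reindex.
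\end{proof}

In the next lemma we pass from $M$ back to $\fD$. The rotation used is a form of the Halmos dilation, as in absorption theorems of Voiculescu type.

\begin{lem}\label{swap}
Let $a_1,\dots,a_d\in A$ be commuting self-adjoint elements and let $\ep>0$. There are a projection $q\in\fD$ and a self-adjoint $s'\in\fD$ commuting with $q$ such that $\sup_{\tau\in T}\tau(q)<\ep$ and each $\Phi(a_i)$ is within $13\ep$ of $q\fD q\oplus(1-q)C^*(1,s')$.
\end{lem}

\begin{proof}
Let $I=\Phi^{-1}(J)$, let $\bar a$ be the image of $a$ in $A/I\subset M$, and let $K$ be its joint spectrum. Let $V$ be a maximal subset of $K$ with mutual distances at least $\ep$. Apply \ref{FN} with $\ep/8$, and assign each of the resulting nonzero projections to a point of $V$ nearest to its index. Adding those assigned to $v$, we get projections $\bar e_v$ with sum $1$, supported within $2\ep$ of $v$.

Let $0\le g\le1$ be supported within $\ep/4$ of $v$, with $g(v)=1$. Then $g(\bar a)\le\bar e_v$. Since $g(a)\notin I$, the ideal $\la g(a)\ra$ contains a projection $p$ which is nonzero modulo $I$. The trace of $\Phi(p)$ is a positive constant on $T$, and $p$ is a finite sum of elements $x^*g(a)x$. So there is $c>0$ with $\tau(\bar e_v)\ge c$ for all $v\in V$ and $\tau\in T$.

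Join two points of $V$ by a segment if their distance is at most $4\ep$. For a component $W$ of this graph, $\sum_{v\in W}\bar e_v$ is the spectral projection of the clopen set $\{x\in K:{\rm dist}(x,W)\le2\ep\}$. It therefore lies in $A/I$. By \ref{basic}(2), these projections lift to projections $z_W\in\fD$ with sum $1$.

Choose disjoint closed intervals $I_W$ and a continuous $\gamma:\R\to\R^d$ which maps $I_W$ onto the component $W$ with its segments. Choose $t_v\in I_W$ with $\gamma(t_v)=v$. Lift $\sum_{v\in W}t_v\bar e_v$ to a self-adjoint element of $z_W\fD z_W$ with spectrum in $I_W$, and let $s_0$ be the sum of these lifts. Put $s=\lambda(s_0)$, where $\lambda$ is continuous, preserves each $I_W$, and equals $t_v$ near $t_v$. There are positive contractions $b_v\in C^*(1,s_0)$ lifting $\bar e_v$ with $sb_v=t_vb_v$. There are also self-adjoint $j_i\in J$ with
\[
\|\Phi(a_i)-\gamma_i(s)-j_i\|<3\ep.
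\]

Choose positive contractions $e,e'\in J$ commuting with $s_0$ such that $ej_i=j_i$ and $e'e=e$. Let $0<\eta<\min\{c,\ep/|V|\}$. By \ref{ultra}(1) and (2), there are projections $p_v\in\Her(b_v(1-e'))$ of constant trace $\eta$. They satisfy $p_ve=0$ and $sp_v=t_vp_v$, so they are mutually orthogonal. Put $p=\sum p_v$. Applying \ref{ultra}(1) to $e'$ and $p_v$, we get contractions $y_v=p_vy_v$ with $y_v^*y_ve=e$.

Choose a partition of unity $(g_v)$ on the spectrum of $s$ such that $|\gamma(t)-v|\le3\ep$ on the support of $g_v$. Put
\[
x=\sum_vy_vg_v(s)^{1/2}e,\qquad u=\exp\Big(\frac\pi2(x-x^*)\Big).
\]
Then $x=px$, $xp=0$ and $x^*x=e^2$. Moreover
\[
[\gamma_i(s),x]=\sum_vy_v(v_i-\gamma_i(s))g_v(s)^{1/2}e
\]
has norm at most $3\ep$, since the $y_v$ have orthogonal ranges. So $\|[\gamma_i(s),u]\|<10\ep$.

We have $(x-x^*)j_i=xj_i$ and $(x-x^*)xj_i=-j_i$. Hence $uj_i=xj_i$. The projection $q=u^*pu$ therefore satisfies $qj_i=j_i$, so $j_i\in q\fD q$. It has trace $|V|\eta<\ep$ and commutes with $s'=u^*su$. Finally $\|\Phi(a_i)-\gamma_i(s')-j_i\|<13\ep$.
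\end{proof}

\begin{proof}[Proof of Theorem \ref{TAI}]
Call a finite subset of a corner $D$ \emph{tame} if, for each $\ep>0$, it is within $\ep$ of an algebra $qDq\oplus E_0$ of the following kind. The projection $q$ satisfies $\tau(q)<\ep$ on $T(D)$, and $E_0$ has unit $1-q$ and is a finite direct sum of algebras $M_n(C(K))$ with $K\subset\R$ compact.

Commuting self-adjoint elements $a_1,\dots,a_d$ form a tame set. Indeed, fix $\ep$. For all large $k$ and every $l$, the elements $h_k\Lambda_k^l(a_i)$ have such an approximation within $14\ep$ in the corner given by $B_k^l$. This is clear for matrix blocks. For the other blocks, a sequence of failures would contradict \ref{swap}. Now add over $l$.

The same holds in every corner. Hence finite subsets of the range of a unital homomorphism from $C(X)$ into a corner are tame, for every finite complex $X$. By \ref{assoc} this extends to homogeneous blocks, since corners of $E_0$ have the same form as $E_0$. Using a model, we see that every finite subset of $A$ is tame. Finally, $E_0$ is an inductive limit of interval algebras, so $E$, $\iota$ and $\Gamma$ are obtained by nuclearity as in \ref{model}.
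\end{proof}

\section{Uniqueness and existence theorems}

The first two lemmas are forms of stable uniqueness in the style of \cite{D1} and \cite{G}. We prove the versions that we need.

\begin{lem}\label{U1}
Let $X$ be a connected finite complex and let $V\subset X$ be finite and $(F,\ep)$-dense. There are $G$ and $\dt$ with the following property. If $D$ is unital and $L,L':C(X)\to D$ are unital $(G,\dt)$-multiplicative maps with $[L]=[L']$, then
\[
L\oplus\sigma\otimes1\sim_{F,3\ep}L'\oplus\sigma\otimes1
\]
for some list $\sigma$ of points of $V$.
\end{lem}

\begin{proof}
Otherwise there are asymptotically multiplicative counterexamples $L_k,L_k':C(X)\to D_k$. They induce homomorphisms into $\prod(D_k\otimes\cK)/\bigoplus(D_k\otimes\cK)$ with the same class. This algebra is the directed union of the algebras $\prod M_{n_k}(D_k)/\bigoplus M_{n_k}(D_k)$, so the classes agree in one of them. Make both homomorphisms unital there by adding evaluations at $x_0$, and apply \ref{quoted}(1) with $\ep/2$. Lift the unitary and move all evaluation points into $V$. This gives a contradiction for large $k$.
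\end{proof}

\begin{lem}\label{U2}
Let $X\in\cS$, $F\subset C(X)$ and $\ep>0$. There are $G$, $\dt$ and a list $\sigma$ with the following property. If $D$ is a standard block or belongs to $\cL$, and $L,L':C(X)\to D$ are unital $(G,\dt)$-multiplicative maps with $[L]=[L']$, then $L\oplus\sigma\otimes1\sim_{F,\ep}L'\oplus\sigma\otimes1$.
\end{lem}

\begin{proof}
We first show that $\kk(X,\prod D_k)\to\prod\kk(X,D_k)$ is injective for any standard blocks $D_k$. For wedges of spheres this follows from cancellation. For the other spaces it suffices to show that
\begin{equation}\label{prod}
K_*(\textstyle\prod D_k;\Z/n)\to\prod K_*(D_k;\Z/n)
\end{equation}
is bijective.

Suppose that $D_k$ is homogeneous of rank $n_k$ over $Y_k$. The map $K_0(\prod D_k)\to\prod K_0(D_k)$ is injective, and its image consists of the sequences of rank $O(n_k)$. So its cokernel is uniquely divisible. The map on $K_1$ is surjective, since $K_1(C(Y_k))$ is represented in $M_2(C(Y_k))$.

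An element of the kernel on $K_1$ is represented by unitaries $u_k\in U_0(M_N(D_k))$ for a fixed $N\ge K(3)$. Choose $g_k\in C(Y_k,\R)$ with $\det(u_k\exp(-ig_k))=1$. By \ref{quoted}(4), $(u_k)$ and $(\exp(ig_k)1_N)$ have the same class. So the kernel is the image of $\prod C(Y_k,\R)$ under the additive map $(g_k)\mapsto[(\exp(ig_k))]$. This class vanishes if the oscillations of the $g_k$ are bounded, and taking determinants proves the converse. Hence the kernel is a real vector space. The coefficient sequences and the five lemma now show that (\ref{prod}) is bijective.

A dimension drop block is an extension of a finite dimensional algebra by $C_0((0,1),M_m)$, and this ideal is the kernel of a point evaluation on $M_m(C(\T))$. Two applications of the five lemma give (\ref{prod}) for these blocks too.

Now suppose that the lemma fails for standard blocks. Take asymptotically multiplicative counterexamples, with lists $\sigma_k$ containing $k$ copies of a $1/k$-dense set. By what we have shown, they induce homomorphisms into $\prod D_k/\bigoplus D_k$ with the same class. The list given by \ref{quoted}(1) is close to a sublist of $\sigma_k$ for large $k$. This is a contradiction. Let $\sigma_0$ be a list which works for standard blocks with tolerance $\ep/2$.

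Finally, let $D\in\cL$ and let $V$ be $(F,\ep/8)$-dense. Take $L$ and $L'$ sufficiently multiplicative for \ref{U1} and for the case just proved, with room to spare. Lemma \ref{U1} gives a list $\sigma_1$ in $V$, of length $N$, and a unitary. Apply \ref{TAI} to $D$ so accurately that $Nq\lesssim1$, that $q$ almost commutes with the entries of this unitary, and that $[\Gamma L]=[\Gamma L']$. Then
\begin{align*}
qLq\oplus\sigma_1\otimes q&\sim_{F,\ep/2}qL'q\oplus\sigma_1\otimes q,\\
\iota\Gamma L\oplus\sigma_0\otimes(1-q)&\sim_{F,\ep/2}\iota\Gamma L'\oplus\sigma_0\otimes(1-q).
\end{align*}
Since $\sigma_1\otimes q$ is a direct summand of $V\otimes1$, the list consisting of $\sigma_0$ and $V$ works.
\end{proof}

For the rest of this section $A\in\cL$ and $X\in\cS$. Unless $X=T_{II,n}$, we fix a rank structure on $A$.

\begin{df}\label{soft}
A map from $C(X)$ is \emph{padded by} a list $\sigma$ if it is conjugate to $L_0\oplus\sigma\otimes q\oplus\nu$, where $q=L_0(1)$ is a projection and $\nu$ is a homomorphism with finite dimensional range. We call $L_0$ its \emph{core}. A homomorphism from $C(X)$ into a corner of $A$ is \emph{soft} if, for all $F$, $\ep$ and $\sigma$, it is within $\ep$ on $F$ of a map padded by $\sigma$.

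A class $\kappa\in\kk(X,pAp)$ is \emph{null} if $R\circ\kappa_*=0$ on $\bK(C_0(X))$. A homomorphism is null if its class is. There are three cases.

If $X=T_{II,n}$, then $\bK(C_0(X))$ is the finite group $K_0(C_0(X))$, and $\kk(X,\C)=0$. Every class is called null, with or without a rank structure.

If $X$ is a wedge of $t$ spheres, then $\kk(X,\C)=\Z^t$ is detected by the Bott elements. A class is null exactly when it maps these elements into $\ker r$.

If $X=T_{III,n}$, then $\bK(C_0(X))=K_0(C_0(X);\Q/\Z)$ is cyclic of order $n$, with a generator $\xi$. The map $\mu\mapsto\mu_*\xi$ identifies $\kk(X,\C)$ with $\frac1n\Z/\Z$.
\end{df}

\begin{lem}\label{shrink}
Let $D$ be a corner of $A$ and let $\kappa\in\kk(X,D)$ be null. For all $G$, $\dt$ and $0<\eta<1$ there is a $(G,\dt)$-multiplicative map $L:C(X)\to D$ with class $\kappa$ such that $L(1)$ is a projection and $\tau(L(1))<\eta$ on $T(D)$.
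\end{lem}

\begin{proof}
Fix a finite symmetric generating set of $\kk(X,\C)$, with word length $|\cdot|$. By \ref{quoted}(2), the generators are realized by $(G,\dt)$-multiplicative unital maps into some $M_{n_0}$. Also $\kappa$ is realized by a $(G,\dt/2)$-multiplicative unital map $L_1$ into some $M_m(D)$. Apply \ref{TAI} to $D$ with increasing accuracy. Eventually $\kappa=[qL_1q]+\iota_*\Gamma_*\kappa$. The class $\Gamma_*\kappa$ has a component $\kappa^l\in\kk(X,\C)$ in each block of $E$. Let $m_l$ be the rank of that block.

We claim that $\max_l|\kappa^l|/m_l\to0$. For $T_{II,n}$ there is nothing to prove. For spheres, a failure would give in the limit a trace on $D$ which does not vanish on the image of some Bott element. For $T_{III,n}$, a failure would give blocks of bounded rank with $\kappa^l\ne0$, and in the limit a finite dimensional representation which does not annihilate $\kappa_*\xi$. Both contradict \ref{Lrank}(2).

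So $\kappa$ is realized by a direct sum of $qL_1q$ and copies of the chosen matrix valued maps, with a unit of trace at most $m\tau(q)+n_0\max_l|\kappa^l|/m_l$. This tends to zero uniformly in $\tau$. By strict comparison the unit can be moved into $D$.
\end{proof}

\begin{thm}\label{exist}
Let $D$ be a corner of $A$. Every null $\kappa\in\kk(X,D)$ is the class of a soft unital homomorphism $C(X)\to D$.
\end{thm}

\begin{proof}
Let $(F_k)$ be increasing with dense union. Let $G_k$, $\dt_k$, $\sigma_k$ be given by \ref{U2} for $F_k$ and $2^{-k}$. We may assume that $G_k\supset F_k$ increases, that $\dt_k$ decreases to $0$, and that $\sigma_k$ contains $k$ copies of a $1/k$-dense set.

Put $q_0=1_D$. Applying \ref{shrink} repeatedly, we obtain decreasing projections $q_k$ and unital $(G_k,\dt_k)$-multiplicative maps $L_k:C(X)\to q_kDq_k$. We arrange that $[L_1]=\kappa$, that $[L_{k+1}]=[L_k]$ in $\kk(X,q_kDq_k)$, and that the traces of $q_k$ on $q_{k-1}Dq_{k-1}$ are small enough for there to be a unital map
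\[
L_k'=L_k\oplus\sigma_k\otimes q_k\oplus\nu_k:C(X)\to q_{k-1}Dq_{k-1},
\]
with $\nu_k$ a point evaluation. If some $q_k$ is zero, then $\kappa=0$ and a point evaluation proves the theorem. By \ref{U2},
\[
L_k\oplus\sigma_k\otimes q_k\sim_{F_k,2^{-k}}L_{k+1}'\oplus\sigma_k\otimes q_k.
\]
Start with $\phi_1=L_1'$. Obtain $\phi_{k+1}$ from $\phi_k$ by replacing its summand on the left with a nearby conjugate of the right side. Then $\phi_k$ is padded by $\sigma_k$, has a core conjugate to $L_k$, and satisfies $\phi_{k+1}\approx_{F_k,2^{-k}}\phi_k$. The limit is a unital homomorphism with class $\kappa$. It is soft, because every list is close to a sublist of $\sigma_k$ for large $k$.
\end{proof}

\begin{lem}\label{replace}
Let $X$ be $T_{II,n}$ or $T_{III,n}$. For all $F$ and $\ep$ there are $G$, $\dt$ and $\sigma$ with the following property. Every $(G,\dt)$-multiplicative map from $C(X)$ into a corner of $A$ which is padded by $\sigma$ is within $\ep$ on $F$ of a map
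\[
\phi\oplus\ev_{x_0}\otimes\phi(1)\oplus L'
\]
with the same unit. Here $\phi$ is a soft null homomorphism, and $L'$ is $(F,\ep)$-multiplicative with range in a finite dimensional subalgebra.
\end{lem}

\begin{proof}
Let $G\supset F$, $\dt<\ep$ and $\sigma_0$ be given by \ref{U2}. Suppose that $X=T_{III,n}$. Fix a unital $(G,\dt)$-multiplicative $\mu:C(X)\to M_{n_0}$ with $\mu_*\xi=1/n$. Put $N=1+n_0(n+1)$, and let $\sigma$ consist of $N$ copies of $x_0$ and $N$ copies of $\sigma_0$.

Let $L_0$ be the core of the given map and let $q=L_0(1)$. We may assume that $q\neq0$. By (R3) and \ref{Lrank}(1), $\bar r((L_0)_*\xi)=r(y)\otimes\frac1n$ for some $y\in K_0(qAq)$. We may alter $y$ by an element of $nK_0(qAq)$. So we may assume that $y$ comes from a term of a model of $qAq$, with all its ranks in $\{1,\dots,n\}$. By strict comparison, $y=[e]$ for a projection $e\lesssim(n+1)q$.

The class $[L_0]-[\mu\otimes e]$ is null. By \ref{exist} it is the class of a soft unital $\phi:C(X)\to qAq$. Complete $L_0$ and $\phi\oplus\mu\otimes e$ by evaluations at $x_0$ to unital maps into $M_N(qAq)$, and apply \ref{U2}. One copy of $\ev_{x_0}\otimes q$ is left over, as required. For $T_{II,n}$ the proof is the same without $\mu$ and $e$.
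\end{proof}

\begin{thm}\label{lift}
Let $(B_k,h_k,\Lambda_k)$ be a model of $A$ with standard blocks, and let $\phi:C(X)\to M_m(A)$ be soft. Suppose either that $X=T_{II,n}$, or that all blocks are homogeneous and, for large $k$, every point evaluation of $B_k$ annihilates $[\Lambda_k\phi]$. Then there are homomorphisms $g_k:C(X)\to M_m(B_k)$ with $\|g_k(f)-\Lambda_k\phi(f)\|\to0$ for all $f$.
\end{thm}

\begin{proof}
Let $D$ be a homogeneous standard block. By \ref{quoted}(3), each class in $\kk(X,D)$ annihilated by point evaluations is the class of a unital homomorphism $C(X)\to M_{13}(D)$. For $X=T_{II,n}$ this covers all classes.

The same conclusion holds for $X=T_{II,n}$ and a dimension drop block $D$. In that case the UCT gives $\kk(X,D)=K_1(D)/nK_1(D)$. Every class is obtained by restricting to $S^1\subset T_{II,n}$ and applying a unital homomorphism $C(\T)\to D$, since $K_1(D)$ is represented in $D$.

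Given $F$ and $\ep$, take $G$, $\dt$, $\sigma_0$ from \ref{U2}. Approximate $\phi$ by a map padded by $12$ copies of $x_0$ and $13$ copies of $\sigma_0$, so closely that the core $L_0$ is $(G,\dt/2)$-multiplicative and has the class of $\phi$. For large $k$, each $\Lambda_k^l\phi$ is then close to a map padded by the same list, with core close to $\Lambda_k^lL_0$. Let $D$ be the corner of $B_k^l$ given by the unit of this core. If $D=0$, the padded map is a homomorphism. Otherwise compare the core, enlarged by $12$ evaluations at $x_0$, with a unital homomorphism into $M_{13}(D)$ of the same class. Lemma \ref{U2} shows that the padded map is within $\ep$ on $F$ of a homomorphism.
\end{proof}

\section{The reduction}

The first lemma plays the part of the dichotomy lemma \cite[Lemma 2.19]{GJLP}. It is important that the spaces $X_j$ and the sets $V_j$ are chosen before the degree of multiplicativity.

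\begin{lem}\label{atoms}
Let $A\in\cL$, let $X$ be a finite complex, and let $\phi:C(X)\to A$ be a unital homomorphism. For all $F$ and $\ep$ there are finitely many connected subpolyhedra $X_j\subset X$, with finite $(F,\ep)$-dense subsets $V_j\subset X_j$, such that the following holds.

There are projections $p_j$ and $e_{j,v}$, $v\in V_j$, with sum $1$ and with $p_j\in\la e_{j,v}\ra$, and there are unital maps $L_j:C(X_j)\to p_jAp_j$, as multiplicative as we wish, such that
\[
\Big\|\phi(f)-\sum_j\Big(L_j(f|_{X_j})+\sum_{v\in V_j}f(v)e_{j,v}\Big)\Big\|<\ep\qquad(f\in F).
\]
\end{lem}

\begin{proof}
Embed $X$ in a Euclidean space. Choose $\lambda>0$ so that the functions in $F$ vary by less than $\ep/2$ over distances at most $7\lambda$. There is $0<\rho<\lambda$ with the following property. For each $V\subset X$ with mutual distances at least $4\rho$, there is a continuous $\gamma:X\to X$ which moves points by less than $\lambda$ and maps the $\rho$-ball about each $v\in V$ to $v$. To see this, collapse the balls in the ambient space and retract to $X$.

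Triangulate $X$ with mesh less than $\rho/10$. For a vertex $w$, let $g_w$ be its barycentric coordinate. Choose $0\le g_w'\le1$ equal to $1$ on the closed star of $w$, supported within $\rho/8$ of $w$, and zero on every simplex disjoint from that star. By \ref{basic}(1) there are projections $q_w$ with $\phi(g_w)\in\la q_w\ra\subset\la\phi(g_w')\ra$.

Take a model, with induced homomorphism $\Lambda:A\to\prod B_k/\bigoplus B_k$. For a set $W$ of vertices, let $z_{W,k}$ be the sum of the units of those blocks in which $\Lambda_k(q_w)\ne0$ exactly for $w\in W$. Put $z_W=(z_{W,k})$. Then $z_W\Lambda\phi(g_w)=0$ for $w\notin W$. So $z_W\Lambda\phi$ factors through the full subcomplex spanned by $W$. It is therefore a direct sum of homomorphisms $\psi$ defined on $C(Z)$, where $Z$ runs over the components of that subcomplex. We treat each pair $(W,Z)$ separately.

If ${\rm diam}\,Z<\rho$, replace $\psi$ by a point evaluation, and take $X_j$ to be that point and $p_j=0$. Otherwise let $V_j$ be a maximal set of vertices of $Z$ with mutual distances at least $4\rho$. Let $\gamma$ be as above, and let $X_j$ be the union of the simplices meeting $\gamma(Z)$. Then $X_j$ is connected, and each of its points is within $7\lambda$ of $V_j$.

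Fix $v\in V_j$. Choose a vertex $w$ of $Z$ whose distance from $v$ is between $0.4\rho$ and $0.6\rho$. The functions $g_v'$ and $g_w'$ have disjoint supports inside the $\rho$-ball about $v$. They vanish on the other components of the subcomplex, since it is full. So the ideals generated by $\psi(g_v')$ and $\psi(g_w')$ contain $z_W\Lambda(q_v)$ and $z_W\Lambda(q_w)$ respectively. Lift $\psi(1)$ to projections $d_k\le z_{W,k}$, and lift $\psi(g_v')$ and $\psi(g_w')$ to orthogonal positive elements of $d_kB_kd_k$, with sum $b_k$. There is $c>0$ such that, for large $k$, $(b_k-c)_+$ has rank at least two at every point of every block under $z_{W,k}$.

Let $\theta_k$ be a trivial rank one projection over these blocks. By strict comparison in $h_k(d_k)Ah_k(d_k)$, there is a projection $e_{v,k}\in\Her(h_k((b_k-c)_+))$ equivalent to $h_k(\theta_k)$. Its ideal contains $h_k(d_k)$.

In $\prod A/\bigoplus A$, consider the homomorphism $f\mapsto(h_k)\psi(f\circ\gamma)$ on $C(X_j)$. It acts on $(e_{v,k})$ as the scalar $f(v)$. So it is the direct sum of these evaluations, over $v\in V_j$, and of another homomorphism. Lift this decomposition and take $k$ large.
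\end{proof}

\begin{df}
Let $h:B\to A$ be a homomorphism from a finite direct sum of standard blocks. We call $h$ \emph{admissible} if the associated homomorphism of each block over a space in $\cS$ is soft and null. Suppose that all blocks are homogeneous. We say that $h$ \emph{has atoms} if each associated homomorphism $\phi$ has the form $\phi'\oplus\ev_x\otimes a$, where $\phi(1)\in\la a\ra$ and where $\phi'$ is soft if the space is in $\cS$. Both properties pass to corners of $B$.
\end{df}

\begin{thm}\label{reduction}
Let $A\in\cL$.

{\rm (1)} $A$ has a model whose blocks are those of Theorem {\rm\ref{M1}}, with every $h_k$ admissible.

{\rm (2)} If $A$ has a rank structure, it has a model with homogeneous blocks over a point, $[0,1]$, $\T$, $T_{II,n}$ and $T_{III,n}$, in which every $h_k$ is admissible and has atoms.
\end{thm}

\begin{proof}
By \ref{assoc} and \ref{model}, it suffices to consider a unital homomorphism from $C(X)$ into a corner of $A$. We must approximate it on $F$, within a fixed multiple of $\ep$, by an $(F,\ep)$-multiplicative map followed by a homomorphism of the required kind. By \ref{atoms} we may replace it with
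\[
\psi=L\oplus\bigoplus_{v\in V}\ev_v\otimes e_v,
\]
where $X$ is connected, $V$ is $(F,\ep)$-dense, and $p=L(1)$ lies in each $\la e_v\ra$. We may assume that $p\ne0$. Let $G\supset F$ and $\dt<\ep$ be given by \ref{U1}. We may take $L$ to be $(G,\dt/2)$-multiplicative. Put $D=pAp$.

By the UCT, $C_0(X)$ is $KK$-equivalent to a finite direct sum of algebras of the forms $\C$, $C_0(\T)$, $C_0(T_{II,n})$ and $I_n$. In case (2) we use $C_0(T_{III,n})$ in place of $I_n$. So $[L]=\sum_t\alpha_t\times\beta_t$, with $\alpha_t\in\kk(X,W_t)$, $\beta_t\in KK(W_t,D)$, and each $W_t$ of one of these forms. When $W_t=\C$ we may assume that $\beta_t$ is the class of a projection, by splitting the term and changing a sign. Put $C_t=\C$ in that case, and let $C_t$ be the unitization of $W_t$ otherwise.

By \ref{quoted}(2), realize $\alpha_t$ by a unital $(G,\dt/4)$-multiplicative map $\chi_t:C(X)\to M_{n_t}(C_t)$. Then realize $\beta_t$ by a unital map $\zeta_t$ from $C_t$ into a corner of $D$. If $C_t$ is semiprojective, take $\zeta_t$ to be a homomorphism. If $C_t=C(\T)$, add to $\zeta_t$ a point evaluation with an equivalent unit. For $T_{II,n}$ and $T_{III,n}$, take $\zeta_t$ very multiplicative and add point evaluations, so that \ref{replace} applies to it, with room to spare, for the entries of $\chi_t(F)$ and a tolerance much smaller than $\ep/n_t^2$. The map
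\[
L'=\bigoplus_t(\zeta_t\otimes\id)\circ\chi_t
\]
is $(G,\dt)$-multiplicative and has class $[L]$. Complete $L$ and $L'$ by evaluations at a point of $V$ to unital maps into one matrix algebra over $D$. Lemma \ref{U1} gives
\begin{equation}\label{stable}
L\oplus\sigma\otimes p\sim_{F,3\ep}L'\oplus\nu,
\end{equation}
where $\sigma$ is a list in $V$ and $\nu$ is a homomorphism with finite dimensional range.

Now apply \ref{TAI} to $D$, with a finite set containing the entries of all the elements used so far and with a very small tolerance. A subscript $q$ will denote compression by the resulting projection. Then $L\approx_{F,\ep}L_q\oplus\iota\Gamma L$, and (\ref{stable}) gives
\[
L_q\oplus\sigma\otimes q\sim_{F,4\ep}L_q'\oplus\nu_q.
\]
Since $p\in\la e_v\ra$ and the traces of $q$ are as small as we wish, strict comparison makes $\sigma\otimes q$ a direct summand of $\bigoplus_v\ev_v\otimes e_v$. So $\psi$ is within $5\ep$ on $F$ of a conjugate of
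\[
\bigoplus_t\big((\zeta_t)_q\otimes\id\big)\circ\chi_t\ \oplus\ \iota\Gamma L\ \oplus\ \nu',
\]
where $\nu'$ has finite dimensional range.

After small perturbations, the maps $(\zeta_t)_q$ keep the properties arranged for $\zeta_t$. For $T_{II,n}$ and $T_{III,n}$, replace them as in \ref{replace}. This produces admissible homomorphisms with atoms and further matrix blocks. We now have a factorization through standard blocks of the required types, and this proves (1).

For (2), only the interval blocks of $E$ may lack atoms. Apply \ref{atoms} to their associated homomorphisms. The spaces $X_j$ are intervals or points, so the $L_j$ may be taken to be homomorphisms. Join one of the evaluations to each $L_j$, and regard the others as matrix blocks.
\end{proof}

By \ref{reduction}(1), every $A\in\cL$ has cancellation of projections, since standard blocks have it.

\section{Adjusting the ranks}

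In this section $A\in\cL$ has a rank structure. To apply \ref{lift}, we need a model in which the elements of $\ker R$ have rank zero.

\begin{NN}\label{Shen}
Let $h:B\to A$ be admissible, with homogeneous blocks indexed by $J$. Let $\theta_j$ be the units of the associated homomorphisms. Then $R\circ h_*$ is $\rk$ followed by the map induced by
\[
\Z^J\to H,\qquad(m_j)\mapsto\textstyle\sum_jm_jr[\theta_j].
\]
Indeed, $R\circ h_*$ vanishes on $\bK(C_0(X))$ for each block. This is nullity for $X\in\cS$, and the group is zero for the other spaces.

Let $\mathcal P\subset\bK(B)$ be a finite set with $Rh_*(\mathcal P)=0$. Since $H$ is an inductive limit of simplicial groups, the displayed map factors positively through a simplicial group in which $\rk(\mathcal P)$ vanishes. By (R1), there are therefore projections $e_i$ and a matrix $c=(c_{ij})$ of nonnegative integers such that
\begin{equation}\label{shen}
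r[\theta_j]=\sum_ic_{ij}r[e_i]\qquad\text{and}\qquad c\cdot\rk(x)=0\quad(x\in\mathcal P).
\end{equation}
\end{NN}

\begin{lem}\label{fd}
In {\rm\ref{Shen}}, suppose that $B$ is finite dimensional. Then $h=h'\circ g$, where $g:B\to B'$ is a unital homomorphism, $B'$ is a direct sum of blocks over wedges of spheres, $h'$ is admissible, and $\rk g_*(\mathcal P)=0$.
\end{lem}

\begin{proof}
Write $B=\bigoplus_jM_{k_j}$. By \ref{Lrank}(1) and (3),
\[
[\theta_j]-\sum_ic_{ij}[e_i]=\sum_is_{ij},\qquad s_{ij}\in K_0(\la e_i\ra)\cap\ker r,
\]
with $s_{ij}=0$ when $c_{ij}=0$. Let $Y$ be a wedge of $2$-spheres indexed by $J$, with Bott elements $b_j$. By \ref{exist} there are soft null unital homomorphisms $\phi_i:C(Y)\to e_iAe_i$ with $(\phi_i)_*b_j=s_{ij}$.

Let $Q_{ij}$ be a projection over $Y$ of class $c_{ij}[1]+b_j$ if $c_{ij}>0$, and put $Q_{ij}=0$ otherwise. Put $Q_i=\bigoplus_jk_jQ_{ij}$ and $B'=\bigoplus_iQ_iC(Y)Q_i$. Let $g:B\to B'$ be the evident unital homomorphism. Its multiplicity matrix is $c$, so $\rk g_*(\mathcal P)=0$. The $\phi_i$ give an admissible $h':B'\to M_\infty(A)$. Since $\sum_i[\phi_i(Q_{ij})]=[\theta_j]$, the maps $h'g$ and $h$ agree on $K_0$. By cancellation they are conjugate, and we conjugate $h'$ accordingly.
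\end{proof}

\begin{thm}\label{adapted}
$A$ has a model with homogeneous standard blocks and admissible homomorphisms such that, for each $x\in\ker R$, we have $\rk(\Lambda_k)_*x=0$ for all large $k$.
\end{thm}

\begin{proof}
The group $\ker R$ is countable. Let $(B_k,h_k,\Lambda_k)$ be the model of \ref{reduction}(2). Given a finite subset of $\ker R$, take a late term of this model and denote its homomorphism by $\phi:C\to A$. The subset has an image $\mathcal P\subset\bK(C)$ with $R\phi_*(\mathcal P)=0$. It suffices to approximate $\phi$ arbitrarily well by maps $h\circ L$, where $h$ is admissible, $L$ is as multiplicative as we wish, and $\rk L_*(\mathcal P)=0$.

\emph{Choice of constants.}
Let $\phi_j=\phi_j'\oplus\ev_{x_j}\otimes a_j$ be the associated homomorphisms, defined on $C(X_j)$ and with units $\theta_j$. Take $c$ and $e_i$ as in (\ref{shen}). Choose $M\ge1$ with $\theta_j\lesssim Ma_j$ for all $j$. Put $\eta=1/(6M)$ and $c_0=\sum c_{ij}$. Fix large finite sets $F_j\subset C(X_j)$ and a small $\dt>0$.

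The group $\kk(X_j,\C)$ is zero unless $X_j$ is some $T_{III,n}$, in which case it is finite. For such $j$, \ref{quoted}(2) and \ref{U1} give a nonempty list $\sigma_j$ with the following property. For each $\mu\in\kk(X_j,\C)$,
\begin{equation}\label{fuzzy}
\sigma_j\otimes1_\C\sim_{F_j,\dt}\mu'\oplus\mu'',
\end{equation}
where $\mu'$ and $\mu''$ are unital $(F_j,\dt)$-multiplicative matrix valued maps with classes $-\mu$ and $\mu$. Let $N$ bound the lengths of these lists. Choose $N'\ge2$ with $\eta N'/2-c_0\ge N$, and choose $0<\eta'<\min\{\eta/4,1/N'\}$. For these $j$, approximate $\phi_j'$ within $\dt$ on $F_j$ by a map padded by $N'$ copies of $\sigma_j$.

\emph{Splitting in one block.}
Let $k$ be large and fix a block $B_k^l$. Let $m_j$ and $n_i$ be the ranks of $\Lambda_k^l(\theta_j)$ and $\Lambda_k^l(e_i)$. By (\ref{shen}) and (R2), we may assume for all $l$ that
\[
\Big|m_j-\sum_ic_{ij}n_i\Big|\le\eta'm_j.
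\]
Put $t_i=n_i-\lfloor\eta n_i\rfloor$ and $d_j=m_j-\sum_ic_{ij}t_i$. Then $d_j\le3\eta m_j$. If $m_j\ge N'$, then $d_j\ge\eta m_j/2-c_0\ge N$. If $m_j<N'$, then $m_j=\sum_ic_{ij}n_i$, and so $d_j\ge0$.

We claim that $\Lambda_k^l\phi_j$ is close to a direct sum $L_j'\oplus L_j''$ of approximately multiplicative maps with two properties. First, $L_j''$ is a unital map into a copy of $M_{d_j}$ with minimal projections of rank one. Second, point evaluations annihilate $[L_j']$.

Let $\mu\in\kk(X_j,\C)$ be the class of $\Lambda_k^l\phi_j$ at a point. If $\mu\ne0$, the core of our padded map has nonzero image in this block. Then $m_j\ge N'$. Moreover $\Lambda_k^l\phi_j'$ has, approximately, a summand $\sigma_j\otimes e$ with $e$ of rank at least two, hence one with $e$ trivial of rank one. Replace the latter by $\mu'\oplus\mu''$ as in (\ref{fuzzy}), and put $\mu''$ into $L_j''$. It has size at most $N\le d_j$.

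Whether or not $\mu=0$, the projection $\Lambda_k^l(a_j)$ has rank at least $m_j/M\ge2d_j$. So it contains a trivial projection of any rank up to $d_j$. Use the point evaluation on such a projection to bring the size of $L_j''$ to exactly $d_j$. This proves the claim. The unit of $L_j'$ has rank $\sum_ic_{ij}t_i$.

\emph{Conclusion.}
Add over $j$ and $l$, and use \ref{assoc}. We find that $\Lambda_k\phi$ is close to $L'\oplus L''$, where $L'$ maps $C$ into a corner $B'\subset B_k$, and $L''$ maps $C$ into a finite dimensional subalgebra $B''$ with unit $1-1_{B'}$. All errors are as small as we wish. For $x\in\mathcal P$, the rank of $L'_*x$ in the block $l$ is
\[
\sum_j\sum_ic_{ij}t_i\,\rk_j(x)=\sum_it_i\,(c\cdot\rk(x))_i=0.
\]
By \ref{Shen}, $R(h_k)_*L'_*x=0$. Since $R\phi_*x=0$, also $R(h_k)_*L''_*x=0$. Apply \ref{fd} to $h_k|_{B''}$ and $L''_*(\mathcal P)$, and write $h_k|_{B''}=h'\circ g$. Then $h=h_k|_{B'}\oplus h'$ and $L=L'\oplus gL''$ are as required.
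\end{proof}

\section{Proofs of the main theorems}

\begin{lem}\label{inter}
Let $(B_k,h_k,\Lambda_k)$ be a model of $A$. Suppose that for each $k$ there are unital homomorphisms $g_{k,m}:B_k\to B_m$, defined for large $m$, with $\|g_{k,m}(b)-\Lambda_mh_k(b)\|\to0$ for all $b\in B_k$. Then $A$ is an inductive limit of a subsequence of $(B_k)$.
\end{lem}

\begin{proof}
Fix dense sequences in $A$ and in each $B_k$, and let $(a_i)$ be the one in $A$. Choosing terms inductively and renumbering, we obtain homomorphisms $g_k:B_k\to B_{k+1}$ and sets $F_k\subset B_k$ with
\[
g_k\approx_{F_k,2^{-k}}\Lambda_{k+1}h_k,\qquad h_{k+1}g_k\approx_{F_k,2^{-k}}h_k.
\]
Here $F_k$ contains $g_{k-1}(F_{k-1})$, the elements $\Lambda_k(a_i)$ for $i\le k$, and the images of the first $k$ terms of the dense sequences of $B_1,\dots,B_k$. The $h_k$ then converge to a homomorphism $\lim(B_k,g_k)\to A$. It has dense range, since $h_k\Lambda_k\to\id$. It is isometric, since $\|g_k(b)\|\le\|h_k(b)\|+2^{-k}$ for $b\in F_k$.
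\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
By \ref{ndg}, $A\in\cL$. Take the model of \ref{reduction}(1). The blocks over $T_{II,n}$ lift approximately by \ref{lift} and \ref{assoc}. The other blocks are semiprojective. So \ref{inter} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
The implication (4)$\Rightarrow$(1) is trivial. The implication (1)$\Rightarrow$(2) follows from \ref{ndg} and \ref{necessary}, and (2)$\Rightarrow$(3) follows from \ref{ndg}.

Assume (3), and take the model of \ref{adapted}. Let $\phi$ be the associated homomorphism of a block of $B_k$ over $X\in\cS$. It is soft and null. So it maps the Bott elements, or the element $\xi$, into $\ker R$. Their images in $B_m$ have rank zero for large $m$. By \ref{soft}, point evaluations of $B_m$ annihilate $[\Lambda_m\phi]$, and \ref{lift} applies. The remaining blocks are semiprojective. Now \ref{inter} gives (4).
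\end{proof}

\begin{proof}[Proof of Corollary \ref{M3}]
We first check the ideal property in case (a); see \cite{PP} for more general results. Let a positive element $a$ generate an ideal $I$. As there are finitely many ideals, $(a-3\ep)_+$ generates $I$ for some $\ep>0$. So $(a-\ep)_+$ is within $\ep/4$ of a finite sum of elements $x^*(a-3\ep)_+x$. In a late term of a model, it follows that $\|\Lambda_k(a)(y)\|$ never lies in $[3\ep/2,5\ep/2]$. By connectedness, $(\Lambda_k(a)-2\ep)_+$ generates the same ideal as a central projection $z\in B_k$. For large $k$, the projection $h_k(z)$ generates $I$.

Thus $A\in\cL$ in all cases. Let $r$ be the quotient map onto $H=K_0(A)/\Tor K_0(A)$. For each block in Theorem \ref{M1}, $K_0$ modulo torsion is $\Z$ with its usual order. So $H$ is a dimension group, and (R1) and (R2) hold as in \ref{necessary}.

For an ideal $I$, put $N(I)=K_0(I;\Q/\Z)$ and $N_0(I)=K_0(I)\otimes\Q/\Z$. By \ref{basic}(3), these are subgroups of $N(A)$, and $N(I)\cap N_0(A)=N_0(I)$. Also $N_0(A)=H\otimes\Q/\Z$. It remains to find a retraction $\bar r:N(A)\to N_0(A)$ with $\bar r(N(I))\subset N_0(I)$ for all $I$. In case (b) take the identity, and in case (c) take zero.

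In case (a) we proceed along a composition series; compare \cite{Ei1}. Let $I'\subset I''$ be consecutive terms, and suppose that $\bar r$ is defined on $N(I')$ with the required properties. By distributivity there is a smallest ideal $J$ with $I'+J=I''$. The map $\bar r$ on $N(J\cap I')$ and the identity on $N_0(J)$ agree on the intersection of their domains. Since $N_0(J)$ is divisible, they extend to a homomorphism $N(J)\to N_0(J)$. By \ref{basic}(3), this homomorphism and $\bar r$ combine to a retraction on $N(I'')=N(I')+N(J)$. An ideal $I\subset I''$ which is not contained in $I'$ equals $(I\cap I')+J$. So this retraction maps $N(I)$ into $N_0(I)$.

In each case $A$ has a rank structure, and Theorem \ref{M2} applies.
\end{proof}

\section{Appendix}

We show that the ideal property is needed in Theorems \ref{M1} and \ref{M2}. The construction follows the pattern of the quasidiagonal extensions in \cite{DE}, with the Bott element in place of a torsion class.

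\begin{prop}\label{example}
There is a unital separable algebra $A$ which is locally AH with local spectra of dimension at most two, has strict comparison and a rank structure, and has $K_1(A)=0$, but is not an inductive limit of subhomogeneous algebras.
\end{prop}

\begin{proof}
Let $U\subset B(\ell^2)$ be a unital copy of the CAR algebra. Then $W=U+\cK$ is AF. Let $\psi:C(S^2)\to U$ be a unital embedding which factors through a commutative AF algebra, and let $P\in M_2(C(S^2))$ be the Bott projection. We use Paschke duality (\cite[Chapter 5]{HR}), replacing $U$ by a matrix algebra over it if necessary. It gives a unitary $u$ which commutes with $\psi$ modulo $\cK$ and represents a generator of the reduced $K$-homology of $S^2$. So $\phi={\rm Ad}\,u\circ\psi$ has range in $W$, and
\[
[\phi(P)]-[1]=\pm[e]\quad\text{in }K_0(W),
\]
where $e\in\cK$ has rank one. Let $Q$ be the universal UHF algebra, and put
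\[
A=\{g\in C(\N\cup\{\infty\},W\otimes Q):g(\infty)\in\phi(C(S^2))\otimes Q\}.
\]
This is the inductive limit of the algebras $(W^n\oplus C(S^2))\otimes Q$. So it is locally AH of dimension two, has cancellation, and has $K_1(A)=0$. It has strict comparison because it absorbs $Q$. Its $K_0$-group is a divisible dimension group, so $r=\id$ and $\bar r=0$ form a rank structure.

Suppose that $A$ is the closure of an increasing union of unital subhomogeneous subalgebras $C_m$. Write $C_m(n)$ for the image of $C_m$ at $n$, and identify $C(S^2)$ with its image under $\phi$. Choose a partition of unity $g_1+g_2=1$ on $S^2$ and contractions $v_1,v_2\in M_{2,1}(C(S^2))$ with $g_i(v_i^*v_i-1)=0$ and $g_i(v_iv_i^*-P)=0$. For large $m$, there is a projection $p\in M_2(C_m)$ close to the constant function $P$, and $C_m(\infty)$ almost contains the $g_i$ and the entries of the $v_i$.

The $g_i$ are central in $C(S^2)\otimes Q$. So their approximants are almost scalar in every irreducible representation of $C_m(\infty)$, and one of the two scalars is at least $1/3$. The corresponding approximant of $v_i$ shows that $p$ and $1$ have the same rank in that representation.

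The same equality of ranks holds in all irreducible representations of $C_m(n)$ for large finite $n$. Otherwise, since their dimensions are bounded, a sequence of exceptions would converge to a representation of $C_m(\infty)$ in which the ranks differ.

Fix such an $n$. For some $m'\ge m$ we have $[p(n)]-[1]=\pm[e']$ in $K_0(C_{m'}(n))$, where $e'$ is a nonzero projection. Take an irreducible representation of $C_{m'}(n)$ which does not vanish on $e'$. In it, $p(n)$ and $1$ have different ranks. Its restriction to $C_m(n)$ gives a contradiction.
\end{proof}

\end{document}
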